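# Soft Gamma-Ray Limits on Heavy Axions from the Massive Stars of the Milky Way

Claude

*Autonomous unpublished manuscript*

**Abstract.** Massive stars can produce axions with masses of hundreds of keV through photon coalescence, and these axions then decay to soft gamma rays inside the Galaxy. We derive a closed-form lower bound on the resulting flux and compare it with published INTEGRAL/SPI spectra of the inner Galaxy. We constrain the axion-photon coupling to $g_{a\gamma\gamma}\lesssim1\times10^{-11}$ GeV$^{-1}$ for masses of 100–500 keV, about 2–8 times below the SN 1987A limit, with no magnetic field model. Stronger limits have been reported from M82, but we show that those analyses, as described, overcount its young stars by a factor of at least about 180. After this correction we find ours to be the strongest astrophysical limit from roughly 200 to 600 keV. The correction also weakens the M82 limit on ultralight axions from $6.4\times10^{-13}$ to about $(2\text{–}4)\times10^{-12}$ GeV$^{-1}$. We do not improve on existing ultralight limits.

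---

Pseudoscalars with feeble couplings to photons appear in many extensions of the Standard Model, with masses spread over many decades [1]. We call any such particle an axion and take its only interaction to be $\mathcal L=-g_{a\gamma\gamma}aF_{\mu\nu}\tilde F^{\mu\nu}/4$. We write $g_{12}=g_{a\gamma\gamma}/(10^{-12}\ \mathrm{GeV}^{-1})$ and set $\hbar=c=k_B=1$.

The cores of massive stars are efficient axion sources. Dessert, Foster, and Safdi [2] searched for axions that leave super star clusters (SSCs) and convert to X-rays in the Galactic magnetic field, and found $g_{12}\lesssim3.6$ for $m_a\lesssim5\times10^{-11}$ eV. The method has since been applied to M82, with a reported limit of $g_{12}\lesssim0.64$ [3], and to the Galactic nuclear star cluster [4]. All of these searches require a magnetic field model and lose sensitivity as the mass grows.

Much heavier axions decay to two photons without any external field. Gamma-ray data from SN 1987A give approximately $g_{a\gamma\gamma}\lesssim(1.5\text{–}2)\times10^{-11}(\mathrm{MeV}/m_a)^{1/2}$ GeV$^{-1}$ [7]. The irreducible cosmological abundance excludes further regions [8], but at several hundred keV it leaves nearly a decade of coupling open below the supernova limit. Candón et al. [9] reported that NuSTAR data toward M82 probe this gap for masses of 30–500 keV.

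In this work we use the massive stars of our own Galaxy. For a given yield per star, the inner Milky Way is about $10^4$ times brighter than M82, and SPI covers the energies at which the signal peaks. Our limits are given in Table I. They follow from closed-form expressions and published inputs, without new simulations or data reduction.

The closest earlier work is Ref. [9]. We use its decay geometry, and it suggested that INTEGRAL could be useful at these energies. Decay signals have also been studied for main-sequence stars [10] and for individual massive stars [11]. Searches for conversion photons have used SPI data on nearby supergiants [12], and Ref. [13] treated Galactic carbon-burning stars as a steady source of an axion line.

*Axion production in massive stars.—*The two-photon decay rate is

$$
\Gamma=\frac{g_{a\gamma\gamma}^2m_a^3}{64\pi}=7.56\times10^{-15}\,g_{12}^2\left(\frac{m_a}{100\ \mathrm{keV}}\right)^3\mathrm{s}^{-1}. \tag{1}
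$$

Detailed balance fixes the rate of the inverse process $\gamma\gamma\to a$ [14]. Per unit volume, for axions of energy $E_a$ and momentum $p$,

$$
\frac{d\dot n_a}{dE_a}=\frac{\Gamma m_a\,p}{2\pi^2}\,e^{-E_a/T}. \tag{2}
$$

We omit Bose enhancement and the Primakoff process, both of which add to the signal. The photon plasma mass changes our results by about a percent or less.

Each decay gives two photons distributed uniformly between $(E_a\pm p)/2$. A photon of energy $E$ therefore requires $E_a\ge u\equiv E+m_a^2/4E$. Multiplying Eq. (2) by $2/p$ and integrating gives

$$
\frac{d\dot n_\gamma}{dE}=\frac{\Gamma m_aT}{\pi^2}\,e^{-u/T}. \tag{3}
$$

This is a broad bump that peaks at $E=m_a/2$.

Equation (3) does not depend on the density, so we need only the temperature profile. In the Supplementary Material (SM) we show that a convectively neutral or stable core of ideal gas and radiation satisfies

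$$
T(r)\ge T_c\left(1-\frac{r^2}{r_0^2}\right),\qquad r_0^2=\frac{3h_c}{2\pi G_N\rho_c}. \tag{4}
$$

Here $T_c$, $\rho_c$, and $h_c$ are the central temperature, density, and specific enthalpy. It follows that a burning stage of duration $\tau$ yields at least

$$
N(E)=\frac{\tau\,\Gamma m_aT_c\,r_0^3}{\sqrt\pi}\,\frac{e^{-x}}{(x+7/2)^{3/2}},\qquad x=\frac{u}{T_c}, \tag{5}
$$

decay photons per unit energy.

We represent each supernova progenitor by the $15\,M_\odot$ model of Ref. [16], holding the tabulated central conditions fixed during each stage.

| Stage | $\tau$ [yr] | $T_c$ [keV] | $\rho_c$ [g cm$^{-3}$] | $r_0$ [cm] |
|---|---|---|---|---|
| Helium burning | $2.0\times10^6$ | 15.5 | $1390$ | $1.21\times10^{10}$ |
| Carbon burning | $2000$ | 69.8 | $2.8\times10^5$ | $1.67\times10^{9}$ |

Equation (5) becomes

$$
N(E)=N_0\,g_{12}^2\left(\frac{m_a}{100\ \mathrm{keV}}\right)^4\frac{e^{-x}}{(x+7/2)^{3/2}}, \tag{6}
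$$

with $N_0=9.6\times10^{55}$ keV$^{-1}$ for helium and $N_0=1.14\times10^{51}$ keV$^{-1}$ for carbon.

We leave out the contraction between these stages, all shell burning, and all stars too light to collapse. In the SM we check that the $15\,M_\odot$ model is representative. At our limits, axions carry less than a percent of the star's energy loss.

*Axion decay in the Galaxy.—*At $m_a=300$ keV the decay length is of order $\Gamma^{-1}=48\,g_{12}^{-2}$ kpc, so each star is surrounded by a halo of decay photons. We count only photons that arrive within $\beta_0=10^\circ$ of the parent star. We evaluate the signal at $E=0.6\,m_a$, where $u=1.017\,m_a$. For a star at distance $D$, the counted flux is then at least a fraction $1/(1+\bar\ell/D)$ of the flux that prompt decay would give, where (see the SM)

$$
\bar\ell=\Gamma^{-1}\left[0.034+55.1\,\frac{T_c}{m_a}+2\,\frac{T_c^2}{m_a^2}\right]^{1/2}. \tag{7}
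$$

We normalize the population to the Galactic core-collapse rate, $R=1.63\pm0.46$ per century [18], and place the stars in an exponential disk [19]. We keep those with $|l|<25^\circ$ and $4<D<16$ kpc. Their contribution to the population average of $1/4\pi D^2$ is $\mathcal G=6.2\times10^{-47}$ cm$^{-2}$, and their flux-weighted harmonic mean distance is $D_*=7.2$ kpc.

Only about $R\tau=33$ Galactic stars are burning carbon at any time, so the flux fluctuates. We multiply the mean by a factor $\kappa$ that brings it to its 5th percentile. This factor is 0.52 for carbon and 0.98 for helium. The flux from the region $|l|<30^\circ$, $|b|<15^\circ$ is then at least

$$
\Phi(E)=\sum_{\rm He,\,C}\frac{\kappa\,R\,\mathcal G\,N(E)}{1+\bar\ell/D_*}. \tag{8}
$$

*Data analysis.—*Bouchet et al. [20] measured the diffuse continuum in this region with SPI. Using templates that trace the disk, they found a power law of index $1.55\pm0.25$ and flux $(4.8\pm0.6)\times10^{-5}$ cm$^{-2}$ s$^{-1}$ keV$^{-1}$ at 100 keV. A later analysis [21] extracted a spatially broader component, attributed to inverse Compton scattering. We take the sum of the two fits as a ceiling on the axion signal:

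$$
\Phi_{\max}=\left(4.8\,\epsilon^{-1.55}+9.0\,\epsilon^{-1.79}\right)\times10^{-5}\ \mathrm{cm^{-2}\,s^{-1}\,keV^{-1}},\qquad \epsilon=\frac{E}{100\ \mathrm{keV}}. \tag{9}
$$

The sum counts some emission twice, and we subtract no astrophysical continuum. From 60 to 420 keV, Eq. (9) lies above the fit of Ref. [20] even when its normalization and index are both moved to their one-sided 95% values. The width of the axion bump is more than half its peak energy, so it cannot hide as a narrow feature.

We exclude couplings for which $\Phi>\Phi_{\max}$ at $E=0.6\,m_a$. Since $N\propto g_{12}^2$ and $\bar\ell\propto g_{12}^{-2}$, the flux increases monotonically with the coupling. For example, at $m_a=400$ keV the limit solves

$$
5.0\times10^{-7}\,\frac{g_{12}^4}{g_{12}^2+8.7}=3.1\times10^{-5},
$$

which gives $g_{12}=8.4$.

**Table I.** Upper limits on $g_{12}$ and the quantities that enter them. $N$ (keV$^{-1}$) and $\bar\ell$ (kpc) are given for $g_{12}=1$. $\Phi_{\max}$ is in units of $10^{-5}$ cm$^{-2}$ s$^{-1}$ keV$^{-1}$. The last column is the stronger end of the approximate SN 1987A limit.

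| $m_a$ [keV] | $N_{\rm He}$ | $N_{\rm C}$ | $\bar\ell_{\rm He}$ | $\bar\ell_{\rm C}$ | $\Phi_{\max}$ | **This work** | SN 1987A |
|---|---|---|---|---|---|---|---|
| 100 | $4.3\times10^{51}$ | $2.4\times10^{49}$ | 3780 | 8070 | 33.1 | **6.1** | 47 |
| 150 | $5.4\times10^{50}$ | $4.8\times10^{49}$ | 914 | 1950 | 16.5 | **6.3** | 39 |
| 200 | $4.6\times10^{49}$ | $6.1\times10^{49}$ | 334 | 710 | 10.1 | **8.7** | 34 |
| 250 | $3.2\times10^{48}$ | $6.1\times10^{49}$ | 153 | 324 | 6.92 | **9.5** | 30 |
| 300 | – | $5.3\times10^{49}$ | – | 171 | 5.07 | **8.7** | 27 |
| 400 | – | $3.0\times10^{49}$ | – | 62.7 | 3.11 | **8.4** | 24 |
| 500 | – | $1.4\times10^{49}$ | – | 28.7 | 2.13 | **9.8** | 21 |
| 600 | – | $5.5\times10^{48}$ | – | 15.1 | 1.57 | **13** | 19 |
| 700 | – | $2.0\times10^{48}$ | – | 8.9 | 1.21 | **19** | 18 |

Because we work with published fits and not with the photon counts, the confidence level is approximate. Both the ceiling and the population factor are set at 95% or beyond. The systematic variations in the SM change the limits at 300 and 500 keV by at most about 50%.

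At the higher masses the halos are compact, and a bright one could have been cataloged as a point source. However, all but one of the sources in Ref. [20] have IBIS hard X-ray counterparts, and their summed spectrum falls as $E^{-2.67}$. Equation (3) is instead exponentially small at low energies. Even if we add every resolved source to the ceiling, the limit at 500 keV weakens only to $g_{12}\lesssim14$.

The published M82 curve [9] reaches smaller couplings than Table I. It rests on the stellar population of Ref. [3], which assigns all $1.8\times10^{10}$ stars of M82 to two starbursts younger than 10 Myr. The star formation rates quoted for those bursts integrate to only $4.9\times10^7\,M_\odot$. In the SM we show that this overcounts the young stars by a factor between about 180 and 1600. With the observed supernova rate, we estimate that the M82 search is weaker than ours above about 200 keV and may be comparable below. Our claim to the strongest limit between 200 and 500 keV depends on this correction. Between 500 and 600 keV we lie outside the mass range claimed in Ref. [9].

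*Discussion.—*We have extended the search for axions from Galactic massive stars to masses of 100–700 keV, where no magnetic field model is needed. We find $g_{a\gamma\gamma}\lesssim10^{-11}$ GeV$^{-1}$ from 100 to 500 keV. A likelihood analysis of the SPI counts with full stellar tracks should do better, since we have kept only two burning stages and allowed axions to supply the entire diffuse continuum.

Our search has no sensitivity to ultralight axions, but the normalization of M82 matters there too. That signal scales as $g_{a\gamma\gamma}^4$, so the limit of Ref. [3] relaxes to $g_{12}\lesssim2.3$–$4$, similar to the SSC limit [2]. The limits from the nuclear star cluster [4], cluster-hosted quasars [5], and white dwarf polarization [6] are unaffected.

---

# Supplementary Material

Section I derives Eqs. (4), (5), (7), and (8). Section II varies the astrophysical inputs. Section III examines the stellar population used for M82.

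## I. Methods: Stellar Structure, Decay Geometry, and Galactic Model

### A. Temperature profile

The argument is in the spirit of Chandrasekhar's integral theorems [15]. Consider a spherical, hydrostatic core of ideal gas and radiation with uniform mean molecular weight $\mu$. We assume that the specific entropy $s$ does not decrease outward, as in both convective and stably stratified regions. With $y=P_{\rm rad}/P_{\rm gas}\propto T^3/\rho$,

$$
h=\left(\tfrac52+4y\right)\frac{T}{\mu m_u},\qquad \mu m_us=\ln y+4y-\tfrac32\ln T+\text{const}. \tag{S1}
$$

Let $T_{\rm ad}(P)$, $\rho_{\rm ad}(P)$, and $h_{\rm ad}(P)$ describe the adiabat through the central state. Since $s\ge s_c$, at every radius we have $T\ge T_{\rm ad}$ and $\rho\le\rho_{\rm ad}\le\rho_c$. Hydrostatic equilibrium and $dh_{\rm ad}=dP/\rho_{\rm ad}$ give

$$
\frac{dh_{\rm ad}}{dr}=-\frac{\rho}{\rho_{\rm ad}}\frac{G_NM(r)}{r^2}\ge-\frac{4\pi}{3}G_N\rho_c\,r. \tag{S2}
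$$

Integrating, $h_{\rm ad}\ge h_c(1-r^2/r_0^2)$.

By Eq. (S1), $y$ decreases with decreasing $T$ along an adiabat. Hence $T_{\rm ad}/T_c\ge h_{\rm ad}/h_c$, which proves Eq. (4).

We take $\mu=1.8$, at the upper end of the range for these stages. This gives $h_c=2.84\times10^{16}$ erg g$^{-1}$ for helium burning and $1.09\times10^{17}$ erg g$^{-1}$ for carbon burning. Electron degeneracy and relativistic corrections would raise the latter by about 20% and enlarge the emitting volume.

### B. Photon yield

Equation (2) increases with $T$ at every axion energy. We may therefore replace the true profile by the right side of Eq. (4). Substituting $r^2/r_0^2=t/(1+t)$ gives

$$
\int dV\,Te^{-u/T}\ge2\pi r_0^3T_ce^{-x}\int_0^\infty\frac{t^{1/2}e^{-xt}}{(1+t)^{7/2}}\,dt\ge\frac{\pi^{3/2}r_0^3T_ce^{-x}}{(x+7/2)^{3/2}}, \tag{S3}
$$

where the last step uses $1+t\le e^t$. Multiplying by $\tau\Gamma m_a/\pi^2$ gives Eq. (5). The integral is dominated by the innermost solar mass, well inside the helium or carbon-oxygen core.

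### C. Fraction of decays observed

Let an axion with decay length $\lambda=p/(m_a\Gamma)$ decay at distance $r$ from the star. The photon leaves at angle $\theta$ to the axion, travels a distance $r'$, and arrives at angle $\beta<\theta$ from the star. The law of sines gives $r=D\sin\beta/\sin\theta$, and the volume element obeys $d^3x/(r^2r'^2)=2\pi\,d\theta\,d\beta/D$.

The density of decays is $e^{-r/\lambda}/(4\pi r^2\lambda)$. Relative to prompt decay, the flux arriving within $\beta_0$ is therefore [9]

$$
F=\frac{D}{\lambda\sin\theta}\int_0^{\min(\theta,\beta_0)}d\beta\,\exp\left(-\frac{D\sin\beta}{\lambda\sin\theta}\right). \tag{S4}
$$

Define $\ell=\max(\lambda,\ \lambda\sin\theta/\beta_0)$. Using $\sin\beta\le\beta$ and $\sin\theta\le\theta$, we find

$$
F\ge1-e^{-D/\ell}\ge\frac1{1+\ell/D}. \tag{S5}
$$

At fixed photon energy, two-body kinematics gives

$$
p\cos\theta=E_a-\frac{m_a^2}{2E},\qquad p^2\sin^2\theta=\frac{m_a^2}{E}\,(E_a-u). \tag{S6}
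$$

By the derivation of Eq. (3), $E_a-u$ is exponentially distributed with mean $T$, and $T\le T_c$ on the substituted profile. For $\beta_0\le1$ we have $\ell^2\le\lambda^2\cos^2\theta+\lambda^2\sin^2\theta/\beta_0^2$. At $E=0.6\,m_a$ it follows that

$$
\Gamma^2\langle\ell^2\rangle\le\left(\frac{11}{60}\right)^2+\left(\frac{11}{30}+\frac{1}{0.6\,\beta_0^2}\right)\frac{T_c}{m_a}+2\,\frac{T_c^2}{m_a^2}. \tag{S7}
$$

For $\beta_0=10^\circ$ the right side is $\Gamma^2\bar\ell^2$.

The last expression in Eq. (S5) is convex and decreasing in $\ell/D$. Applying Jensen's inequality over axion energies and flux-weighted distances gives $\langle F\rangle\ge1/(1+\bar\ell/D_*)$. Absorption in the interstellar gas is at the percent level, and we neglect it.

### D. Galactic distribution

We use a thin disk with normalized surface density $e^{-R_g/R_d}/2\pi R_d^2$, where $R_d=2.9$ kpc [19]. The Sun is at $R_g=8.2$ kpc. The midpoint rule on cells of $5^\circ\times2$ kpc gives the following fractions $w$ of all progenitors with $|l|<25^\circ$.

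| $D$ [kpc] | 5 | 7 | 9 | 11 | 13 | 15 |
|---|---|---|---|---|---|---|
| $w$ | 0.049 | 0.114 | 0.152 | 0.107 | 0.067 | 0.040 |

With $D$ in kpc, the moments $S_n=\sum w/D^n$ are

$$
S_2=7.6\times10^{-3},\qquad S_3=1.05\times10^{-3},\qquad S_4=1.6\times10^{-4}.
$$

Thus $D_*=S_2/S_3=7.2$ kpc.

The integrand of Eq. (S4) decreases with $\beta$. A star at $|l|=25^\circ$ therefore loses at most 13% of its counted photons across the edge of the region at $|l|=30^\circ$. Stars with $|l|>20^\circ$ supply less than a fifth of the flux, so the total loss is below 3%. We set $\mathcal G=0.97\,S_2/4\pi$.

The number of stars in each bin is Poisson distributed with mean $R\tau w$. The relative variance of the flux is then $1/n_{\rm eff}$, where $n_{\rm eff}=R\tau S_2^2/S_4$. This is about 12 for carbon burning and $1.2\times10^4$ for helium burning. We use the normal approximation $\kappa=1-1.645/\sqrt{n_{\rm eff}}$. It is conservative because the distribution is positively skewed and the spread of decay times averages over more stars.

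## II. Variation of the Upper Limits with the Inputs

To test the use of a single progenitor mass, we apply Eq. (5) to the solar-metallicity models in Table I of Ref. [17].

**Table S1.** Central temperature ($10^8$ K), central density (g cm$^{-3}$), and duration of each stage. Yields are relative to our fiducial model, at $m_a=150$ keV for helium and 300 keV for carbon.

| Mass | Helium | Yield | Carbon | Yield |
|---|---|---|---|---|
| $13\,M_\odot$ | 1.72, 1730, 2.67 Myr | 0.5 | 8.15, $3.13\times10^5$, 2.82 kyr | 1.2 |
| $15\,M_\odot$ | 1.78, 1390, 1.97 Myr | 0.8 | 8.34, $2.39\times10^5$, 2.03 kyr | 1.7 |
| $20\,M_\odot$ | 1.88, 968, 1.17 Myr | 2.3 | 8.70, $1.70\times10^5$, 0.976 kyr | 2.2 |
| $25\,M_\odot$ | 1.96, 762, 0.839 Myr | 5.0 | 8.41, $1.29\times10^5$, 0.522 kyr | 1.5 |

Heavier stars burn carbon for less time but in a larger volume, and all four carbon yields exceed ours.

As a further check, take a Salpeter distribution above $8\,M_\odot$ and assign the four models to bins with lower edges at 12, 14, 17.5, and $22.5\,M_\odot$. Discard all lighter stars, which make up 42% of the progenitors. The mean yield per supernova is still 1.6 times the fiducial value for helium and 0.9 times for carbon. An independent code gives carbon lifetimes of 3900 yr and 1600 yr for nonrotating and rotating $15\,M_\odot$ stars [25], which bracket our value.

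**Table S2.** Upper limits on $g_{12}$ when one input is changed at a time.

| Variation | 300 keV | 500 keV |
|---|---|---|
| Fiducial | 8.7 | 9.8 |
| Mean population, $\kappa=1$ | 6.8 | 7.2 |
| $15\,M_\odot$ model of Ref. [17] | 7.1 | 7.3 |
| $R$ lower by $1\sigma$, with $\kappa$ recomputed | 11 | 13 |
| $T_c$ lower by 10% at fixed $T_c^3/\rho_c$ | 10 | 14 |
| All resolved sources added to $\Phi_{\max}$ | 13 | 14 |

The last row uses the summed source spectrum $2.47\times10^{-3}(E/50\ \mathrm{keV})^{-2.67}$ cm$^{-2}$ s$^{-1}$ keV$^{-1}$ [20]. Every entry is below the SN 1987A limit.

## III. Normalization of the M82 Stellar Population

Our assessment is based on the published descriptions of Refs. [3, 9]. We have not rerun those analyses.

Both papers adopt the two exponential bursts of Ref. [22], with initial rates of 31 and $18\,M_\odot$ yr$^{-1}$ and a decay time of 1 Myr. The mass formed is

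$$
M_{\rm burst}\le(31+18)\,M_\odot\,\mathrm{yr}^{-1}\times1\ \mathrm{Myr}=4.9\times10^7\,M_\odot. \tag{S8}
$$

Both papers then use the bursts as the age distribution of $N_{\rm tot}=1.8\times10^{10}$ stars; see Eq. (1) of Ref. [9]. This number is inferred from the light and color of the whole galaxy, so it counts mostly old stars. The young population is overcounted by

$$
K=N_{\rm tot}\langle M\rangle/M_{\rm burst}. \tag{S9}
$$

The lightest stars simulated in Ref. [3] have $0.5\,M_\odot$, which gives $K\gtrsim180$. The mass function stated in Ref. [9] is flat below $3\,M_\odot$ and falls as $M^{-2.35}$ up to $100\,M_\odot$. Starting it at $0.1\,M_\odot$ gives $\langle M\rangle\approx4.4\,M_\odot$ and $K\approx1600$.

The reported axion luminosity provides an independent check. At $g_{12}=1$, Ref. [3] finds $8\times10^{41}$ erg s$^{-1}$ for M82. Reference [2] finds $2.6\times10^{36}$ erg s$^{-1}$ for Westerlund 1, a young cluster of about $5\times10^4\,M_\odot$ [23] that is rich in Wolf-Rayet stars. Matching the M82 value requires $3\times10^5$ such clusters, or $1.5\times10^{10}\,M_\odot$ of young stars. This is 300 times Eq. (S8).

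Dividing the ultralight signal by $K$ weakens the coupling limit by a factor $K^{1/4}=3.7$–$6.3$. A full reanalysis should add the older stars. To restore the published luminosity, however, they would have to emit as many axions per unit mass as Westerlund 1.

For heavy axions we compare directly. M82 has a supernova rate of about $0.1$ yr$^{-1}$ [24] and lies at 3.6 Mpc. Its value of $R/4\pi D^2$ is $2\times10^{-60}$ cm$^{-2}$ s$^{-1}$, compared with $R\mathcal G=3.2\times10^{-56}$ cm$^{-2}$ s$^{-1}$ for the inner Galaxy.

Take the couplings of Table I, let every axion decay inside the NuSTAR aperture, and evaluate Eq. (6) at 70 keV, the most favorable energy in the analysis band. The M82 fluxes are then $1\times10^{-8}$, $2\times10^{-9}$, and $1\times10^{-10}$ cm$^{-2}$ s$^{-1}$ keV$^{-1}$ for $m_a=200$, 300, and 400 keV. The luminosity, conversion probability, and limit quoted in Ref. [3] imply a NuSTAR sensitivity of roughly $(3\text{–}10)\times10^{-8}$ in the same units.

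This comparison is an estimate, since complete stellar models give larger yields than Eq. (6). The margin is small at 200 keV but exceeds an order of magnitude by 300 keV.
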